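# A short proof of the error bound for the grid Picard scheme for infinite-horizon BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobet, Richou and Shardul proved an error bound, in three regimes, for a Monte Carlo Picard scheme for Markovian backward stochastic differential equations (BSDEs) in infinite horizon. Their proof uses Orlicz norms, Talagrand's inequality and exponential-moment estimates. We derive all three regimes from one pathwise recursion and one $L^p$ estimate, using only Taylor's and Itô's formulas and elementary inequalities. The argument also lowers the logarithmic exponents, gives the exact contraction factor, and removes the smallness condition on the mesh.

## 1. Setting and result

The scheme approximates the function $v=(u,\bar u)$ for which $(Y,Z)=v(X^x)$ solves
$$
Y_t=Y_T+\int_t^T f(X^x_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\qquad 0\le t\le T<\infty. \tag{1}
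$$
Here $W$ is a $d$-dimensional Brownian motion, $Y$ takes values in $\mathbb R^{d'}$, and
$$
dX^x_t=b(X^x_t)\,dt+\sigma(X^x_t)\,dW_t,\qquad X_0^x=x\in\mathbb R^d .
$$

We write $|\cdot|$ for the Euclidean norm (Hilbert–Schmidt for matrices) and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. Fix $r\ge0$, $\eta>0$, and $r'\ge2$ with $r'>r$. Put
$$
\omega(x)=1+|x|^r,\qquad \rho(x)=1+\eta^{-1}|x|^{r'},\qquad |w|_\rho=\sup_x\frac{|w(x)|}{\rho(x)} .
$$

**(H1)** The coefficients $b,\sigma$ are $C^1$ and Lipschitz, with constants $K_b,K_\sigma$. The matrices $\sigma$ and $\sigma^{-1}$ are bounded.

**(H2)** The generator $f$ is continuous, $|f(x,y,z)|\le M_f(\omega(x)+|y|+|z|)$, and, with $0\le\mu\le K_y$,
$$
\begin{gathered}
|f(x,y,z)-f(x,y',z')|\le K_y|y-y'|+K_z|z-z'|,\\
\langle f(x,y,z)-f(x,y',z),\,y-y'\rangle\le-\mu|y-y'|^2 .
\end{gathered}
$$

### The fixed-point map

Fix $a_i>\theta_i>0$ for $i=1,2$. In [1], $(a_1,\theta_1,a_2,\theta_2)$ is written $(a,\theta,\tilde a,\tilde\theta)$. Let $\tau_1,\tau_2$ be positive random times, independent of each other and of $W$, with densities $\theta_1e^{-\theta_1t}$ and $\sqrt{\theta_2/(\pi t)}\,e^{-\theta_2t}$. Define the row vector
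$$
U_t^x=\frac1t\int_0^t dW_s^\top\,\sigma^{-1}(X_s^x)\,\nabla X_s^x\,\sigma(x)
$$
and the weights
$$
A_1^x(t)=\theta_1^{-1}e^{-(a_1-\theta_1)t},\qquad A_2^x(t)=\sqrt{\pi t/\theta_2}\;e^{-(a_2-\theta_2)t}\,U_t^x .
$$
For Borel $w=(w^1,w^2):\mathbb R^d\to\mathbb R^{d'}\times\mathbb R^{d'\times d}$, set
$$
F_i^w=f(\cdot,w^1,w^2)+a_iw^1,\qquad R^x(w)=\big(F_i^w(X^x_{\tau_i})\,A_i^x(\tau_i)\big)_{i=1,2},\qquad \Phi w(x)=\mathbb E R^x(w).
$$
The constant called $\kappa_\infty$ in [1] is $\kappa=(\sum_i c_i^2L_i^2)^{1/2}$, where
$$
c_i=\sup_x\frac{\mathbb E\big[|A_i^x(\tau_i)|\,\rho(X^x_{\tau_i})\big]}{\rho(x)},\qquad L_i=(K_y^2-2\mu a_i+a_i^2+K_z^2)^{1/2}.
$$

**(H3)** The $c_i$ are finite and $\kappa<1$. The fixed point $v=\Phi v$ is $C^2$, with $|v|\le B\omega$ and $|\nabla^2v|_\rho<\infty$.

As in [1, Section 3], $v$ is defined by the fixed-point equation. If it is defined by (1) instead, Appendix A shows that $v=\Phi v$.

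### The scheme

The grid $\Pi=\delta\{-\tilde N,\dots,\tilde N\}^d$ has $N=(2\tilde N+1)^d$ nodes. Let $\bar x$ be the point of the cube $[-\tilde N\delta,\tilde N\delta]^d$ nearest to $x$. Let $Pg(x)$ be the multilinear interpolant of $g|_\Pi$, evaluated at $\bar x$. For a node $\zeta$, let $T_\zeta$ be the projection onto the centred closed ball of radius $B\omega(\zeta)$. The scheme is
$$
v^0=0,\qquad v^{n+1}(\zeta)=T_\zeta\Big(\frac1M\sum_{j=1}^M R^\zeta_{n,j}(Pv^n)\Big),\qquad \zeta\in\Pi .
$$
At each node, $R^\zeta_{n,1},\dots,R^\zeta_{n,M}$ are independent copies of $R^\zeta$. The samples of step $n$ are independent of those of earlier steps. Dependence between nodes is allowed.

The three regimes of [1] are as follows.

* **(i)** $\sigma$ is constant, $a_1-\theta_1>rK_b$ and $a_2-\theta_2>(r+1)K_b$.
* **(ii)** $f$ does not depend on $z$, and $a_1-\theta_1>rK_b$. Here only the component $i=1$ is kept, in all definitions and throughout the proof.
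* **(iii)** For some $\beta\ge2$,
$$
a_1-\tfrac{\beta-1}{\beta}\theta_1>rK_b,\qquad a_2-\tfrac{\beta-1}{\beta}\theta_2>(r+1)K_b+\tfrac{2\beta-1}{2}K_\sigma^2 .
$$

**Theorem.** *Assume (H1)–(H3) and one of (i)–(iii). For every $\delta_0>0$ there is a constant $C$ such that, for all $M\ge1$, $n,\tilde N\ge0$ and $0<\delta\le\delta_0$,*
$$
\mathbb E\,|Pv^n-v|_\rho\le C\Big(\kappa^n+\delta^2+(1\vee\tilde N\delta)^{r-r'}+\frac{\Lambda}{\sqrt M}\Big),
$$
*where $\Lambda$ is given in the middle column below, with $\ell=\ln(2+\tilde N)$.*

| Regime | $\Lambda$ here | $\Lambda$ in [1] |
|---|---|---|
| (i) | $\ell^{\,1+r/2}$ | $\ell^{\,1+r}$ |
| (ii) | $\ell^{\,(1+r)/2}$ | $\ell^{\,1\vee r}$ |
| (iii) | $(1+2\tilde N)^{d/\beta}$ | $(1+2\tilde N)^{d/\beta}$ |

### Previous results

The best previous result is Theorem 3.10 of Gobet, Richou and Shardul [1], which builds on the analysis of ergodic BSDEs by Gobet, Richou and Szpruch [2]. It gives the last column of the table for sufficiently small $\delta_0$, with $((1+\varepsilon)\kappa)^n$ in place of $\kappa^n$. It also makes two further assumptions, numbered (3) and (4) there. I know of no other proof.

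That proof uses Talagrand's inequality for Orlicz norms [3] and an Orlicz maximal inequality. It estimates the Orlicz norms of the samples regime by regime, using a time change and exponential moments in the light-tailed case [1, Sections A.4–A.5]. It also relies on a proof that $\Phi$ preserves continuity [1, Section A.2].

### What is new

The proof below needs none of these ingredients and invokes no result of [1] or [2]. It rests on two observations.

1. One $L^p$ bound on a single sample, with explicit dependence on $p$, covers all three regimes. We take $p=2+\ln N$ in (i) and (ii), and $p=\beta$ in (iii).
2. Truncation keeps the weighted error at the nodes bounded. The factor $1+O(\delta^2)$ lost in interpolation is therefore only an additive error $O(\delta^2)$. This removes both $\varepsilon$ and the smallness of $\delta_0$, which are introduced in [1, Remark 3.8].

The contraction computation and the splitting into Picard, grid and sampling errors come from [1, 2]. Moment inequalities for sample means have been used for other Picard schemes, for example in [4]. Bounding a maximum of $N$ terms by their $\ell^p$ norm with $p\approx\ln N$ is classical; see [5].

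**Matrix norms.** The notation section of [1] uses the operator norm. Its conditions on $f$ then imply (H2) with the same constants, $\kappa$ is unchanged, and our error norm dominates theirs. The truncation ball may be taken in either norm, because Euclidean projection onto any closed convex set is 1-Lipschitz.

The choice matters only for $K_\sigma$ in (iii). There it must be the Hilbert–Schmidt constant, which is what the tangent-process estimate in [1, Remark 2.5] requires. Appendix B shows that the conclusion in regime (iii) is false with the operator-norm constant.

## 2. Proof of the theorem

Constants $C$ depend on the data and on $\delta_0$, but not on $n,M,\tilde N,\delta,x,t$ or the exponents $p,q$. Put
$$
h=\delta^2+(1\vee\tilde N\delta)^{r-r'} .
$$

We need two classical inequalities: see Pinelis [6] and Rio [7] for (a), and Zakai [8] for (b). We include their proofs. Both follow from the Hessian bound
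$$
\nabla^2|x|^p\le p(p-1)|x|^{p-2}\,\mathrm{Id},\qquad p\ge2. \tag{2}
$$

**Lemma.** *Let $p\ge2$.*

*(a) For i.i.d. random vectors $\xi_j\in L^p$, we have $\big\|\frac1M\sum_{j=1}^M\xi_j-\mathbb E\xi_1\big\|_p\le2\sqrt{p/M}\,\|\xi_1\|_p$.*

*(b) If $H$ is a progressive matrix process with $\|H_s\|_p\le K$ for $s\le t$, then $\big\|\int_0^tH_s\,dW_s\big\|_p\le K\sqrt{pt}$.*

*Proof.* (a) Let $V,\xi\in L^p$ be independent, with $\mathbb E\xi=0$ and $\|V\|_p>0$. The function $\varphi(s)=\mathbb E|V+s\xi|^p$ is convex with $\varphi'(0)=0$, so it is positive. By (2) and Hölder's inequality, $\varphi''\le p(p-1)\varphi^{1-2/p}\|\xi\|_p^2$. Since $2/p\le1$,
$$
(\varphi^{2/p})''\le\tfrac2p\,\varphi^{2/p-1}\varphi''\le2p\|\xi\|_p^2 .
$$
Integrating twice gives $\|V+\xi\|_p^2\le\|V\|_p^2+p\|\xi\|_p^2$, which also holds when $V=0$. Now add the vectors $\xi_j-\mathbb E\xi_j$ one at a time.

(b) Let $I_s=\int_0^sH\,dW$. By stopping and Fatou's lemma we may assume that $I$ is bounded. Put $\varphi(s)=\epsilon+\mathbb E|I_s|^p$ with $\epsilon>0$. Itô's formula, (2) and Hölder's inequality give $\varphi'\le\frac12p(p-1)\varphi^{1-2/p}K^2$ almost everywhere. Thus $(\varphi^{2/p})'\le pK^2$. Integrate and let $\epsilon\to0$. ∎

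### Step 1. A pathwise recursion

*Contraction.* Expanding the square and using (H2),
$$
|f(x,y,z)-f(x,y',z)+a_i(y-y')|^2\le(K_y^2-2\mu a_i+a_i^2)\,|y-y'|^2 .
$$
Together with the Lipschitz bound in $z$ and Cauchy–Schwarz, this gives $|F_i^w-F_i^v|\le L_i|w-v|\le L_i|w-v|_\rho\,\rho$. By the definition of $c_i$, for every Borel $w$ with $|w|_\rho<\infty$,
$$
|\Phi w-v|_\rho=|\Phi w-\Phi v|_\rho\le\kappa\,|w-v|_\rho . \tag{3}
$$

*Interpolation.* The value $Pg(x)$ is a convex combination of values of $g$ at nodes within distance $\sqrt d\,\delta$ of $\bar x$. The same combination of those nodes equals $\bar x$. Since $|\bar x|\le|x|$ and $\delta\le\delta_0$, we get $P\omega\le C\omega$.

Both $g=\rho$ and $g=v$ are $C^2$ with $|\nabla^2g|\le C\rho$. In Taylor's formula at $\bar x$ the linear term averages to zero, so for these two functions
$$
|Pg(x)-g(\bar x)|\le C\delta^2\rho(x).
$$
Moreover $\rho(\bar x)\le\rho(x)$. If $\bar x\ne x$, then $|x|>\tilde N\delta$ and $|v(\bar x)-v(x)|\le2B\omega(x)\le Ch\rho(x)$. Hence
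$$
P\rho\le(1+C\delta^2)\rho,\qquad |Pv-v|_\rho\le Ch. \tag{4}
$$

*Recursion.* Define the total, nodal and sampling errors by
$$
\mathcal E_n=|Pv^n-v|_\rho,\qquad D_n=\max_{\zeta\in\Pi}\frac{|v^n(\zeta)-v(\zeta)|}{\rho(\zeta)},\qquad S_n=\max_{\zeta\in\Pi}\frac{|\Delta_n(\zeta)|}{\rho(\zeta)},
$$
where
$$
\Delta_n(\zeta)=\frac1M\sum_{j=1}^MR^\zeta_{n,j}(Pv^n)-\Phi(Pv^n)(\zeta).
$$
On the grid, $|v^n|$ and $|v|$ are at most $B\omega\le C\rho$. So $D_n\le C$, and (4) yields
$$
\mathcal E_n\le(1+C\delta^2)D_n+Ch\le D_n+C'h .
$$
The projection $T_\zeta$ is 1-Lipschitz and fixes $v(\zeta)$, so (3) yields $D_{n+1}\le S_n+\kappa\,\mathcal E_n$. Therefore
$$
\mathcal E_{n+1}\le\kappa\,\mathcal E_n+S_n+Ch. \tag{5}
$$

### Step 2. Reduction to one sample

For $p\ge2$ put
$$
m_p=\max_i\,\sup_x\frac{\big\|A_i^x(\tau_i)\,\omega(X^x_{\tau_i})\big\|_p}{\omega(x)} .
$$
Condition on the samples drawn before step $n$. Then $w=Pv^n$ is a fixed function with $|w|\le B\,P\omega\le C\omega$. By (H2), $|F_i^w|\le C\omega$, so $\|R^\zeta(w)\|_p\le Cm_p\rho(\zeta)$ with a deterministic constant. Part (a) of the Lemma, followed by integration over the earlier samples, gives
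$$
\|\Delta_n(\zeta)\|_p\le Cm_p\sqrt{p/M}\,\rho(\zeta).
$$
Bounding a maximum by a sum,
$$
\mathbb ES_n\le\Big(\sum_{\zeta\in\Pi}\frac{\mathbb E|\Delta_n(\zeta)|^p}{\rho(\zeta)^p}\Big)^{1/p}\le Cm_pN^{1/p}\sqrt{p/M}.
$$
Take expectations in (5) and iterate. Since $\kappa<1$ and $\mathcal E_0=|v|_\rho$, for every $p\ge2$,
$$
\mathbb E\,\mathcal E_n\le C\Big(\kappa^n+h+m_pN^{1/p}\sqrt{p/M}\Big). \tag{6}
$$

### Step 3. Moments of one sample

Let $q\ge2$. Since $\sigma$ is bounded, Minkowski's inequality and part (b) of the Lemma give
$$
\|X_t^x\|_q\le|x|+|b(0)|t+C\sqrt{qt}+K_b\int_0^t\|X_s^x\|_q\,ds .
$$
By Gronwall's lemma, $\|X^x_t\|_q\le C\sqrt q\,(1+|x|)(1+t)e^{K_bt}$. Consequently
$$
\|\omega(X_t^x)\|_q\le1+\|X_t^x\|_{(r+1)q}^r\le Cq^{r/2}(1+t)^re^{rK_bt}\,\omega(x). \tag{7}
$$

Each column $J$ of $\nabla X^x$ solves $dJ=\nabla b(X^x)J\,dt+H\,dW$ with $|J_0|=1$. Here $H$ is the derivative of $\sigma$ at $X^x$ in the direction $J$, so $|H|\le K_\sigma|J|$. Put
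$$
\lambda_q=K_b+\tfrac{q-1}{2}K_\sigma^2 .
$$
By Itô's formula and (2), $e^{-q\lambda_qt}|J_t|^q$ is a nonnegative local supermartingale. Thus $\|J_t\|_q\le e^{\lambda_qt}$, and part (b) of the Lemma gives
$$
\|\sqrt t\,U_t^x\|_q\le C\sqrt q\,e^{\lambda_qt}. \tag{8}
$$

Use (7) for $i=1$. For $i=2$, use Cauchy–Schwarz and (7)–(8) with $q=2p$. We obtain
$$
\big\|A_i^x(t)\,\omega(X_t^x)\big\|_p\le Cp^{(r+i-1)/2}(1+t)^re^{-\gamma_it}\,\omega(x), \tag{9}
$$
where
$$
\gamma_1=a_1-\theta_1-rK_b,\qquad \gamma_2=a_2-\theta_2-(r+1)K_b-\tfrac{2p-1}2K_\sigma^2 .
$$
Since $\tau_i$ is independent of $W$, we can bound $m_p$ by integrating the $p$-th power of (9) against the law of $\tau_i$.

### Step 4. Choice of $p$

*Regimes (i) and (ii).* In (i) we may take $K_\sigma=0$, and in (ii) only $\gamma_1$ occurs. The relevant $\gamma_i$ are therefore positive and independent of $p$, so $(1+t)^re^{-\gamma_it}\le C$. Hence $m_p\le Cp^{(r+1)/2}$ in (i) and $m_p\le Cp^{r/2}$ in (ii). Take $p=2+\ln N$. Then $N^{1/p}\le e$ and $p\le C\ell$, and (6) gives the stated bounds.

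*Regime (iii).* Take $p=\beta$. The two hypotheses say exactly that $\beta\gamma_i+\theta_i>0$ for $i=1,2$. So $(1+t)^{r\beta}e^{-\beta\gamma_it}$ is integrable against the density of $\tau_i$, and $m_\beta<\infty$. Now (6) gives the bound with $\Lambda=N^{1/\beta}$. ∎

The proof of the theorem is complete. It does not use the two appendices.

## Appendix A. The BSDE solution is the fixed point

**Proposition A.** *Assume (H1), (H2) and one of (i)–(iii). Let $v=(u,\bar u)$ be $C^2$ with $|v|\le B\omega$. If $v(X^x)$ solves (1) for every $x$, then $\Phi v=v$.*

In regime (ii), read $v=u$ and $Y=u(X^x)$, with any $Z$ such that $\mathbb E\int_0^T|Z_s|^2ds<\infty$ for all $T$.

*Proof.* Apply the product rule to $e^{-a_it}Y_t$ on $[0,T]$ and take expectations. By (7) and $a_i>rK_b$, we may let $T\to\infty$:
$$
u(x)=\int_0^\infty e^{-a_it}\,\mathbb EF_i^v(X_t^x)\,dt. \tag{10}
$$
For $i=1$ this is $u=(\Phi v)^1$, which settles regime (ii).

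For the second component we use the classical linear Bismut–Elworthy–Li formula ([9]; see also [10, Theorem 4.2] with zero generator). Under (H1), for $g\in C_c^\infty$ and $t>0$, the function $x\mapsto\mathbb Eg(X_t^x)$ is $C^1$ and
$$
\big(\nabla_x\mathbb Eg(X_t^x)\big)\sigma(x)=\mathbb E[g(X_t^x)U_t^x].
$$
This extends to $g=F_2^v$. Indeed, take $g_k\in C_c^\infty$ with $|g_k|\le C\omega$ and $g_k\to g$ locally uniformly. By the moment bounds of Step 3, $\mathbb Eg_k(X_t^x)$ and $\mathbb E[g_k(X_t^x)U_t^x]$ converge locally uniformly in $x$.

By (7) and (8), the resulting gradient is at most $Ct^{-1/2}(1+t)^re^{(rK_b+\lambda_2)t}\omega(x)$. In regimes (i) and (iii) we have $a_2>rK_b+\lambda_2$. So we may differentiate (10) with $i=2$ under the integral, and this gives $\nabla u\,\sigma=(\Phi v)^2$.

Finally, Itô's formula for $u(X^x)$ shows that $\bar u(X^x_t)=(\nabla u\,\sigma)(X_t^x)$ almost everywhere. By continuity at $t=0$, $\bar u=\nabla u\,\sigma$. ∎

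## Appendix B. The constant $K_\sigma$ in regime (iii)

**Proposition B.** *If $K_\sigma$ is the Lipschitz constant for the operator norm, the bound in regime (iii) can fail, even under all the other hypotheses of [1, Theorem 3.10].*

*Proof.* Let $m=20$, $d=m+2m^2$ and $0<\epsilon\le1$. Split $W$ into a block $W^{(0)}$ of size $m$ and blocks $W^{(1)},\dots,W^{(m)}$ of size $2m$. Let $g(x)=(\cos\epsilon x_l,\sin\epsilon x_l)_{l\le m}\in\mathbb R^{2m}$, and let $G(x)$ be block diagonal with $m$ copies of the row $g(x)^\top$. Take
$$
\sigma=\begin{pmatrix}I_m&G\\0&I\end{pmatrix},\qquad b=0,\qquad f=1-\epsilon^2y,\qquad (a_1,\theta_1,a_2,\theta_2)=(2,1,21,20)\,\epsilon^2 .
$$
Set $d'=1$, $r=0$ (so $\omega=2$), $r'=2$, $\eta=\epsilon^{-4}$ and $B=\epsilon^{-2}$. Run the two-component scheme with independent samples at different nodes.

The fixed point is $v=(B,0)$. In the operator norm $\sigma$ is $\epsilon$-Lipschitz, and with this constant (iii) holds for $\beta=5$.

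*The other hypotheses.* The last $d-m$ columns of $\nabla X^x$ are constant. Each other column $J$ stays in $\mathbb R^m\times\{0\}$ and satisfies
$$
dJ^k=\langle\nabla g(X^x)J,\,dW^{(k)}\rangle\quad(k\le m),\qquad |\nabla g(X^x)J|=\epsilon|J| .
$$
By Lévy's characterisation, $dJ=\epsilon|J|\,dV$, where $(V,W^{(0)})$ is a $2m$-dimensional Brownian motion. Hence $\mathbb E|J_t|^2=e^{20\epsilon^2t}$. With $C$ independent of $\epsilon$, we have
$$
\|\sqrt t\,U_t^x\|_2\le Ce^{10\epsilon^2t},\qquad \mathbb E\rho(X_t^x)\le\rho(x)+C\epsilon^4t,\qquad \|\rho(X_t^x)\|_6\le C(1+\epsilon^2t)\rho(x).
$$
These give $c_1\le\frac12\epsilon^{-2}+C$ and $c_2\le C/\epsilon$. Since $L_1=\epsilon^2$ and $L_2=20\epsilon^2$, we get $\kappa\le\frac12+C\epsilon$. Fix $\epsilon$ so that $\kappa<1$.

Assumption (3) of [1] here requires $a_1>\mu>0$, $a_2\ge2\mu$ and $\sup_x\int_0^\infty e^{-a_2t}\,\mathbb E|\nabla X^x_t|^2dt<\infty$. These hold with $\mu=\epsilon^2$. Assumption (4) requires a locally bounded moment of order greater than one for $A_i^x(\tau_i)\rho(X^x_{\tau_i})$. Hölder's inequality and the bounds above give this with order $3/2$.

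*A heavy tail.* The first coordinate of $U_t^x$ is $t^{-1}\int_0^t\langle J_s,dW_s^{(0)}\rangle$, where $J$ is the first column. So the first coordinate $\xi$ of $A_2^x(\tau_2)$ has a law that does not depend on $x$. By Jensen's inequality and Itô's isometry,
$$
\mathbb E|\xi|^3\ge c\int_0^\infty t^{-1/2}e^{-23\epsilon^2t}\Big(\frac{e^{20\epsilon^2t}-1}{20\epsilon^2t}\Big)^{3/2}dt=\infty .
$$
Thus, for any fixed $K>0$, there are infinitely many integers $M$ with $\mathbb P(|\xi|>3KM)\ge M^{-13/4}$.

*Failure of the bound.* By induction, $w=Pv^n$ satisfies $w^1\ge0$ and $|w|\le2B$, so $1\le F_i^w\le C$. Condition on the earlier steps. The norms of the samples $R_j$ at a node stochastically dominate $|\xi|$, and $\mathbb E|R_j|\le K$ for a deterministic $K\ge2B$. The events
$$
\Big\{|R_j|>3KM,\ \ \sum_{k\ne j}|R_k|\le2KM\Big\},\qquad j=1,\dots,M,
$$
are disjoint. On each of them the sample mean has norm greater than $2B$, so the error after truncation is at least $B$. For the integers $M$ above, independence and Markov's inequality show that their union has probability at least $\frac12M^{-9/4}$.

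Take $\delta=M^{-9/(4d)}$, $\tilde N=\lceil\delta^{-1}\ln M\rceil$ and $n=M\ge3$. At least $M^{9/4}$ nodes lie in $[-1,1]^d$, where $\rho\le1+d$. Independence between nodes gives
$$
\mathbb E\,|Pv^n-v|_\rho\ge\frac{(1-e^{-1/2})B}{1+d}.
$$
However, $N^{1/5}/\sqrt M=O\big(M^{-1/20}(\ln M)^{d/5}\big)$, and the other three terms of the claimed bound also tend to zero. ∎
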